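\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lem}{Lemma}[section]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Loray's Preparation Theorem]{An elementary proof of Loray's Preparation Theorem for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Solving one fixed point equation on an annulus, we obtain a short proof of Loray's Preparation Theorem for codimension one foliations, real or complex. No auxiliary manifold and no rigidity theorem are needed: the normal form is read off from Liouville's Theorem. The same argument yields Levinson's theorem for functions and the Str\'o\.zyna-\.Zo\l{}\k{a}dek-Loray normal form for planar vector fields.
\end{abstract}

\section*{Introduction}

Let $(z,w)$ be coordinates on $\mathbb C^n\times\mathbb C$, with $z=(z_1,\ldots,z_n)$ and $n\ge1$. We consider a germ at the origin of holomorphic $1$-form
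$$\Theta=f_1(z,w)dz_1+\cdots+f_n(z,w)dz_n+g(z,w)dw$$
which is integrable, $\Theta\wedge d\Theta=0$, and the singular foliation $\mathcal F$ that it defines. Multiplying $\Theta$ by a unit does not change $\mathcal F$. Our purpose is to give a direct proof of the main result of \cite{Lo}.

\begin{theorem}[Loray]\label{T:fol}
Suppose that $g(0,w)$ has a zero of finite order $k\ge1$ at $w=0$. Then there is an analytic change of coordinate $w:=\phi(z,w)$ after which $\Theta$ is the product of a unit and of a $1$-form
$$\widetilde\Theta=P_1(z,w)dz_1+\cdots+P_n(z,w)dz_n+Q(z,w)dw,$$
where $P_1,\ldots,P_n,Q\in\mathbb C\{z\}[w]$, the $P_i$ have degree $\le k-1$, and $Q$ is monic of degree $k$. If $\Theta$ is real, then $\phi$ and $\widetilde\Theta$ can be chosen real.
\end{theorem}

The bound stated in \cite{Lo} is $\deg P_i\le k$. The gain of one degree is only a normalization, which comes by itself in our proof.

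The only earlier proof that we know of is Loray's. He rectifies $\mathcal F$ along an annulus of the $w$-axis, and uses the rectifying map to attach a second chart around $w=\infty$. This produces a foliated family of Riemann spheres, which is trivial by the theorem of W.~Fischer and H.~Grauert \cite{FiGr}. A count of tangencies gives coefficients of degree $\le k+2$, and two further changes of coordinate bring the degree down to $k$.

We borrow from him the first step, which provides a first integral $H=w+h(z,w)$ along the annulus, and the idea of continuing the foliation up to $w=\infty$. The rest is replaced by the equation
$$u=-\big(h(z,w+u)\big)_+,$$
where the subscript $+$ selects the nonnegative powers of $w$ in a Laurent series. The right-hand side is a contraction for the sup norm, and $\phi=w+u$ is the required coordinate. The complete proof, in Section \ref{S:fol}, uses only the Frobenius Theorem at regular points, the contraction principle and basic facts on Laurent series. Even the Weierstrass Preparation Theorem is not required.

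The tools themselves are old. Our equation is a conformal welding problem close to the identity, and solving such problems perturbatively with the projection $F\mapsto F_+$ is classical; see \cite[\S3]{HeTe} for a recent account. Factoring a unit by splitting its logarithm is the Wiener-Hopf method. For saddle-nodes, R.~Sch\"afke and L.~Teyssier \cite{ScTe} build normal forms from a fixed point of a Cauchy-Heine transform, and C.~Rousseau and L.~Teyssier \cite[\S5]{RoTe} carry out Loray's gluing with parameters, proving on the way the triviality statement that they need. What we add is the observation that, for Theorem \ref{T:fol}, the equation above makes both the glued manifold and the subsequent normalizations unnecessary.

The case $k=1$ gives the following normal form, found at the formal level by J.-P.~Dufour and M.~Zhitomirskii \cite{DuZh} and shown to be analytic in \cite{Lo}.

\begin{corollary}\label{C:fol}
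Suppose that $\Theta$ vanishes at the origin and that its linear part does not annihilate the radial vector field. Then, in suitable analytic coordinates, $\mathcal F$ is defined by
$$dF_0+w\,dF_1+w\,dw,\qquad F_0,F_1\in\mathbb C\{z\},\quad dF_0\wedge dF_1=0.$$
\end{corollary}

For functions, the same fixed point gives in a few lines (Section \ref{S:funct}) a theorem of N.~Levinson \cite{Le}, of which other proofs are due to J.~Moser \cite{Mo} and to Loray \cite{Lo}.

\begin{theorem}[Levinson]\label{T:funct}
Let $f\in\mathbb C\{z,w\}$ be such that $f(0,w)$ has a zero of finite order $k\ge1$ at $w=0$. Then an analytic change of coordinate $w:=\phi(z,w)$ turns $f$ into a monic polynomial of degree $k$ in $\mathbb C\{z\}[w]$.
\end{theorem}

Finally, in Section \ref{S:vect}, we let the change of coordinates move $z$ as well, and obtain the

\begin{theorem}[Str\'o\.zyna-\.Zo\l{}\k{a}dek, Loray]\label{T:vect}
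Let $X$ be a germ of analytic vector field at a singular point of the real or complex plane, whose linear part is not a scalar matrix. Then, in suitable analytic coordinates,
$$X=(w+f(z))\partial_z+g(z)\partial_w,\qquad f(0)=g(0)=0.$$
\end{theorem}

The nilpotent case is treated in \cite{StZo} by estimating an iterative reduction. The general case is proved in \cite{Lo} by means of V.~I.~Savelev's theorem \cite{Sa} on spheres with zero self-intersection, which we do not use.

\section{Preparation of codimension $1$ foliations}\label{S:fol}

We work with two discs of the Riemann sphere, their intersection, and a larger compact annulus:
\begin{gather*}
D_+=\{|w|<2\},\qquad D_-=\{1<|w|\le\infty\},\\
A=\{1<|w|<2\},\qquad C=\{\tfrac12\le|w|\le\tfrac52\}.
\end{gather*}
Let $B\subset\mathbb C^n$ be an open ball centered at $0$. A holomorphic function $F=\sum_{m\in\mathbb Z}c_m(z)w^m$ on $B\times A$ splits as $F=F_++F_-$, where
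$$F_+=\sum_{m\ge0}c_m(z)w^m\qquad\text{and}\qquad F_-=\sum_{m<0}c_m(z)w^m$$
are holomorphic on $B\times D_+$ and $B\times D_-$ respectively, and $F_-(z,\infty)=0$. The only estimate that we need is
\begin{equation}\label{E:plus}
\sup_{B\times D_+}|F_+|\le2\sup_{B\times A}|F|.
\end{equation}
Indeed, suppose $|F|\le M$. Cauchy's inequalities on circles of radius tending to $1$ give $|c_m|\le M$, hence $|F_-|\le M/(|w|-1)$. Thus $|F_+|\le M+M/(\rho-1)$ on the circle $|w|=\rho$, for $1<\rho<2$. Apply the maximum principle and let $\rho\to2$.

Denote by $E$ the set of holomorphic functions $u$ on $B\times D_+$ such that $|u|\le\frac12$ and $u(0,w)=0$. It is complete for the sup norm $\|\cdot\|$.

\begin{lem}\label{L:fix}
Let $H$ be holomorphic near $\{0\}\times C$, with $H(0,w)=w$. For every small enough $B$, there exist $u\in E$ and a holomorphic function $v$ on $B\times D_-$, with $v(z,\infty)=0$, such that
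$$H(z,w+u)=w+v\qquad\text{on } B\times A.$$
\end{lem}

\begin{proof}
The function $h=H-w$ vanishes for $z=0$, so that $|h|\le\frac14$ and $|\partial_wh|\le\frac14$ on $B\times C$ when $B$ is small. For $w\in A$, the closed disc of center $w$ and radius $\frac12$ lies in $C$. We may therefore define, for $u\in E$,
$$Tu=-\big(h(z,w+u)\big)_+.$$
This function vanishes for $z=0$. By \eqref{E:plus} and the mean value inequality on those discs,
$$\|Tu\|\le\tfrac12\qquad\text{and}\qquad\|Tu-T\tilde u\|\le\tfrac12\|u-\tilde u\|\qquad(u,\tilde u\in E).$$
Hence $T$ has a fixed point $u\in E$, and
$$H(z,w+u)=w+u+h(z,w+u)=w+\big(h(z,w+u)\big)_-.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fol}]
Dividing $\Theta$ by the unit $g(0,w)/w^k$, we arrange that $g(0,w)=w^k$. Next, substitute $rw$ for $w$, with $r>0$ small, and divide by $r^{k+1}$. We still have $g(0,w)=w^k$, and $\Theta$ is now holomorphic near $\{0\}\times\{|w|\le\frac52\}$.

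At each point of $\{0\}\times C$ we have $g\ne0$. By the Frobenius Theorem, there is at this point a germ of holomorphic function $F$ with $dF\wedge\Theta=0$ and $\partial_wF\neq0$, and the other germs of first integrals are the functions of $F$. Exactly one of them restricts to $w$ on the axis $\{z=0\}$. By uniqueness, these normalized germs patch into a first integral $H$ near $\{0\}\times C$, with $H(0,w)=w$. The function $g/(H^k\partial_wH)$ equals $1$ on $\{0\}\times C$. If $\ell$ is its principal logarithm, then
\begin{equation}\label{E:model}
\Theta=e^{\ell}H^kdH\qquad\text{near }\{0\}\times C.
\end{equation}

Choose $B$ so small that $\Theta$ is holomorphic near $B\times\{|w|\le\frac52\}$, that \eqref{E:model} holds near $B\times C$, and that Lemma \ref{L:fix} provides $u$ and $v$. Set
$$\Phi(z,w)=(z,w+u(z,w)).$$
Since $u(0,w)=0$, this is a change of the $w$-coordinate at the origin. Pull back \eqref{E:model} by $\Phi$ and split the function $L=\ell\circ\Phi$ as $L_++L_-$. On $B\times A$, we get
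\begin{equation}\label{E:key}
e^{-L_+}\,\Phi^*\Theta=e^{L_-}(w+v)^k\,d(w+v).
\end{equation}
The left-hand side is holomorphic for $|w|<2$, and the right-hand side for $1<|w|<\infty$. Together they define a holomorphic $1$-form $\widetilde\Theta=\sum P_i\,dz_i+Q\,dw$ on $B\times\mathbb C$. For fixed $z$, the functions $L_-$, $v$, $\partial_{z_i}v$ and $\partial_wv$ are $O(1/w)$ as $w\to\infty$, so that
\begin{align*}
P_i&=e^{L_-}(w+v)^k\,\partial_{z_i}v=O(w^{k-1}),\\
Q&=e^{L_-}(w+v)^k(1+\partial_wv)=w^k+O(w^{k-1}).
\end{align*}
By Liouville's Theorem, the $P_i$ and $Q-w^k$ are polynomials in $w$ of degree $\le k-1$. Their coefficients are holomorphic in $z$, being Taylor coefficients of holomorphic functions. Since $\Phi^*\Theta=e^{L_+}\widetilde\Theta$ near the origin, this proves the complex statement.

Call a function $F$ real if $F(\bar z,\bar w)=\overline{F(z,w)}$, and suppose that the coefficients of $\Theta$ are real. Then $H$ is real by uniqueness, and so is $\ell$. The splitting $F\mapsto F_\pm$ preserves real functions. Hence $u=\lim T^j(0)$, $L_+$ and $\widetilde\Theta$ are real.
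\end{proof}

We turn to Corollary \ref{C:fol}. Evaluating the linear part of $\Theta$ on the radial vector field gives a nonzero quadratic form. Take for $w$-axis a line on which it does not vanish. Then $k=1$, and Theorem \ref{T:fol} gives $\widetilde\Theta=\theta+(w+q)dw$, where the $1$-form $\theta$ and the function $q$ depend only on $z$, and $q(0)=0$. With $w+q$ as new coordinate $w$, this reads
$$\widetilde\Theta=\theta-w\,dq+w\,dw.$$
The terms of $\widetilde\Theta\wedge d\widetilde\Theta$ containing $dw$ are $(\theta\wedge dq+w\,d\theta)\wedge dw$. Therefore $d\theta=0$ and $\theta\wedge dq=0$. It remains to take a primitive $F_0$ of $\theta$ and $F_1=-q$.

\section{Preparation of functions}\label{S:funct}

We prove Theorem \ref{T:funct}. Taking a $k$-th root of $f(0,w)$ as coordinate, we may suppose $f(0,w)=w^k$. The statement is unchanged when $f$ is replaced by $r^{-k}f(z,rw)$, so we may also suppose $f$ holomorphic near $\{0\}\times\{|w|\le\frac52\}$. Near $\{0\}\times C$, write $f=H^k$ with $H=w(f/w^k)^{1/k}$, using the principal root. Lemma \ref{L:fix} gives
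$$f(z,w+u)=(w+v)^k\qquad\text{on } B\times A.$$
The left-hand side is holomorphic for $|w|<2$. The right-hand side is holomorphic for $1<|w|<\infty$, and is $w^k+O(w^{k-2})$ at infinity. By Liouville's Theorem, $f(z,w+u)$ is a monic polynomial of degree $k$ in $w$.

\section{Vector fields in the plane}\label{S:vect}

We prove Theorem \ref{T:vect}; here $n=1$. Write $X=a\,\partial_z+b\,\partial_w$ in linear coordinates such that $\partial_w$ is not an eigenvector of the linear part, that is, $\partial_wa(0,0)\ne0$. Taking $a(0,w)$ as new coordinate $w$, we get $a(0,w)=w$. A homothety of the plane preserves this condition and makes $X$ holomorphic near $\{0\}\times\{|w|\le\frac52\}$.

As in \cite{Lo}, we compare $X$ with $w\partial_z$. The map
$$(z,w)\mapsto\exp\left(\tfrac zwX\right)(0,w)$$
is holomorphic near $\{0\}\times C$ and sends $w\partial_z$ to $X$. Along $\{z=0\}$, it is the identity and its $z$-derivative is $(1,b/w)$. It therefore has an inverse $G$ near $\{0\}\times C$, and
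$$X=G^*(w\partial_z),\qquad G=(ze^{h_1},w+h_2),\qquad h_1(0,w)=h_2(0,w)=0.$$

Choose the disc $B$ so small that $X$ is holomorphic near $2B\times\{|w|\le\frac52\}$ and that, on $2B\times C$, the above holds together with
$$|h_j|\le\tfrac14,\qquad|z\partial_zh_j|+|\partial_wh_j|\le\tfrac14\qquad(j=1,2).$$
For $u=(u_1,u_2)\in E\times E$, the map $\Phi_u=(ze^{u_1},w+u_2)$ sends $B\times A$ into $2B\times C$, because $e^{1/2}<2$. The derivatives of $h_j(ze^{u_1},w+u_2)$ with respect to $u_1$ and $u_2$ are $(z\partial_zh_j)\circ\Phi_u$ and $(\partial_wh_j)\circ\Phi_u$. So, by \eqref{E:plus},
$$u\mapsto-\big((h_1\circ\Phi_u)_+,(h_2\circ\Phi_u)_+\big)$$
maps the convex set $E\times E$ to itself and is $\frac12$-Lipschitz for the norm $\max(\|u_1\|,\|u_2\|)$. Let $u$ be its fixed point, $\Phi=\Phi_u$ and $v_j=(h_j\circ\Phi)_-$. On $B\times A$, we have
$$G\circ\Phi=\Psi,\qquad\text{where }\Psi=(ze^{v_1},w+v_2).$$

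The Jacobian matrix $D\Psi$ is holomorphic on $B\times D_-$ and is the identity for $w=\infty$. Since the $u_j$ and $v_j$ vanish for $z=0$, both $D\Phi$ and $D\Psi$ have determinant $1$ there. After shrinking $B$, the matrix $D\Phi$ is thus invertible for $|w|\le\frac53$, and $D\Psi$ for $\frac43\le|w|\le\infty$. On the overlap,
$$\Phi^*X=\Psi^*(w\partial_z)=(w+v_2)(D\Psi)^{-1}\partial_z.$$
It follows that $\Phi^*X$ extends holomorphically to $B\times\mathbb C$, and that the components of $\Phi^*X-w\partial_z$ are bounded as $w\to\infty$. By Liouville's Theorem they depend only on $z$, which is the announced form. They vanish at $z=0$ because $\Phi$ fixes the singular point. If $X$ is real, the preliminary coordinates can be chosen real; then $G$ and the iterates of $u=0$ are real, and so is $\Phi$.

\end{document}
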